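\documentclass{article}
\usepackage{latexsym,amsthm,amssymb,amsfonts,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\lam}{\lambda}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\newcommand{\pf}{\noindent{\em Proof: }}
\def\qed{\hfill $\Box$ \vskip .15 in}

\numberwithin{equation}{section}

\begin{document}

\title{\bf Nonexistence Results for Nearly Tight\\ Block Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nontrivial $t$-design with $s$ block intersection numbers satisfies the classical inequality $t \le 2s$, and equality characterizes the tight designs. Dukes and Short-Gershman excluded equality for $5 \le s \le 9$, and Xiang later excluded it for all $s \ge 3$. Here, we lower the constant in the inequality itself, proving that $t \le (15/8+o(1))s$ as $s \to \infty$. We also show that there are only finitely many nontrivial designs for each pair $(s,t)$ with $8t>15s+3$, and that $t \le 2s-3$ whenever $s \ge 400$. The proofs rest on divisibility conditions which hold for all $t>s$, combined with known estimates for primes.\\
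\\
MSC Primary 05B05; Secondary 05E30, 11N05
\end{abstract}

\section{Introduction}

A $t$-$(v,k,\lam)$ \emph{design}, or $t$-\emph{design}, consists of a set $V$ of $v$ \emph{points} and a family $\mathcal B$ of $k$-subsets of $V$, called \emph{blocks}, which covers each $t$-subset exactly $\lam \ge 1$ times. Throughout, blocks are distinct and $b=|\mathcal B|$. The design is \emph{nontrivial} if some $k$-subset is not a block. Its \emph{intersection numbers} are the sizes $|B \cap B'|$ for distinct blocks $B,B'$, and its \emph{degree} $s$ is the number of different intersection numbers.

By the work of Delsarte \cite{Delsarte} and of Ray-Chaudhuri and Wilson \cite{RW}, a nontrivial $t$-design of degree $s$ satisfies
\begin{equation}
\label{classical}
t \le 2s.
\end{equation}
The $2s$-designs of degree $s$ are precisely the \emph{tight} ones, that is, those with $b=\binom{v}{s}$. For $s=1$ they are the symmetric designs. The case $s=2$ was settled by Enomoto, Ito and Noda \cite{EIN} and Bremner \cite{Bremner}, and the case $s=3$ by Peterson \cite{Peterson}. Bannai \cite{B} obtained finiteness for each $s \ge 5$. Dukes and Short-Gershman \cite{DS} made his argument explicit and proved nonexistence for $5 \le s \le 9$. Xiang then handled $s=4$ in \cite{X4} and completed the classification in \cite{X}.

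\begin{thm}
{\rm (\cite{X})}
\label{xiang}
The Witt $4$-$(23,7,1)$ design and its complement are the only nontrivial tight $2s$-designs with $s \ge 2$.
\end{thm}

So (\ref{classical}) improves to $t \le 2s-1$ for $s \ge 3$. As far as we know, no better general bound has been proved. Designs with $t=2s-1$, such as the Witt $5$-$(24,8,1)$ design, are called \emph{extremal}. Ionin and Shrikhande \cite{IS} proved inequalities for their intersection numbers and characterized the Witt design under additional hypotheses; see \cite{GS} for a recent account. More generally, the blocks of a design with $t \ge 2s-2$ carry a $Q$-polynomial association scheme \cite{Delsarte}, and the case $(t,s)=(4,3)$ is studied in \cite{KV}.

The work on tight designs starts from the fact that their intersection numbers are the zeros of a polynomial determined by $s$, $v$ and $k$. For $t<2s$ this is lost, since the polynomial acquires $2s-t$ unknown parameters. Our goal is to obtain nonexistence even when the number of unknowns is proportional to $s$. We prove the following about nontrivial $t$-designs of degree $s$. All logarithms are natural.
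\begin{itemize}
\item
If $s$ is sufficiently large, then $t \le \frac{15}{8}s+6s(\log s)^{-1/3}$ (Theorem~\ref{main}).
\item
If $8t>15s+3$, then $v^{8t-15s-3} \le s^{42s}$ (Theorem~\ref{finite}). Together with the previous bound, this leaves only finitely many extremal designs with $s \ge 12$.
\item
If $s \ge 400$, then $t \le 2s-3$ (Theorem~\ref{explicit}).
\end{itemize}
The constant $15/8$ cannot be lowered below $1$, because nontrivial $t$-$(v,t+1,1)$ designs exist for every $t$ \cite{Keevash} and have degree at most $t$.

We owe the overall plan to Xiang \cite{X}. He bounds $v$ from above using the integrality of both the polynomial's coefficients and the block counts, and from below using gaps between primes. The new ingredients here are divisibility conditions in which all the unknown parameters are absorbed into one integer of controlled size, and an estimate for common factors which takes the place of his hypergeometric identity. Our asymptotic lower bound on $v$ also needs more than prime gaps, and uses an equidistribution estimate from \cite{MRSTT}.

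The paper is arranged as follows. Section 2 develops the divisibility conditions. Section 3 treats the range $8t>15s+3$, first for large $v$ and then for small $v$. Section 4 works out explicit constants when $t \ge 2s-2$.

\section{The annihilator polynomial and divisibility}

\subsection{Notation}

Write $\ff{x}{n}=x(x-1)\cdots(x-n+1)$, and let $\nu_p$ be the $p$-adic valuation. In this section, we fix a nontrivial $t$-design of degree $s$ with $s<t \le 2s$, and put
$$K=v-k, \qquad m=t-s, \qquad d=2s-t.$$
Thus $m \ge 1$, $d \ge 0$ and $m+d=s$.

For $i+l \le t$, the number of blocks which contain $i$ given points and avoid $l$ other given points is well known to be
\begin{equation}
\label{lambda}
\lam_{i,l}=b\,\frac{\ff{k}{i}\ff{K}{l}}{\ff{v}{i+l}}.
\end{equation}
If $k \le t$ or $K \le t$, then $\lam_{k,0}>0$ or $\lam_{0,K}>0$ shows that every $k$-subset is a block. Complementing the blocks preserves $t$, $s$ and nontriviality. Hence, here and in the later sections, we may assume
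$$t<k \le K.$$

Let $\delta_1,\dots,\delta_s$ be the values of $|B \setminus B'|$ for distinct blocks $B,B'$. They are distinct integers between $1$ and $k$. Following Delsarte \cite{Delsarte}, consider the annihilator polynomial
$$\Phi(z)=\prod_{i=1}^s (z-\delta_i)=\sum_{n=0}^s c_n \ff{z}{n}.$$
The $c_n$ are integers, with $c_s=1$ and $|c_0|=\delta_1 \cdots \delta_s$. Finally, define
\begin{equation}
\label{defs}
\theta_n=c_n\frac{\ff{k}{n}\ff{K}{n}}{\ff{v}{n+m}} \quad (0 \le n \le s)
\qquad \text{and} \qquad
M=|c_0|\,\frac{\ff{(v-m)}{s}}{\ff{k}{m}\ff{K}{m}}.
\end{equation}

\subsection{Orthogonality}

The first lemma puts the usual orthogonality relations for $\Phi$ in a convenient form.

\begin{lemma}
\label{orth}
Let $q(z)$ be a polynomial of degree at most $m$, and let $q_m$ be its coefficient of $z^m$. Then
$$\sum_{n=0}^s \theta_n q(n)=(-1)^m q_m \frac{c_0}{b}.$$
\end{lemma}
\pf
Fix a block $B_0$ and an $r$-subset $R$ of $V \setminus B_0$, where $0 \le r \le m$. We sum $\Phi(|B_0 \setminus B|)$ over the blocks $B \supseteq R$. Only $B=B_0$ can contribute, so the sum is $c_0$ for $r=0$ and is zero for $r \ge 1$.

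On the other hand, $\ff{|B_0 \setminus B|}{n}$ counts the ordered $n$-tuples of distinct points of $B_0$ avoided by $B$. Since $r+s \le t$, the sum also equals
$$\sum_{n=0}^s c_n \ff{k}{n} \lam_{r,n}=b\,\ff{k}{r}\sum_{n=0}^s \theta_n \ff{(v-r-n)}{m-r}.$$
This proves the lemma for the polynomials $\ff{(v-r-z)}{m-r}$ with $0 \le r \le m$. They have degrees $m,m-1,\dots,0$, so the general case follows by linearity.
\qed

\subsection{Divisibility conditions}

Three choices of $q$ give everything we shall need from the design.

\begin{prop}
\label{div}~
\begin{enumerate}
\item[{\rm (i)}] $M$ is a positive integer, and $M \le 2^{s-2d}v^{2d}$.
\item[{\rm (ii)}] For $0 \le a \le t$, the product $m!\,\ff{(v-m)}{s}$ divides $M \ff{k}{a}\ff{K}{t-a}$.
\item[{\rm (iii)}] For $s \le j<t$, the product $\ff{(v-j)}{t-j}$ divides
$$\binom{s}{j-s}\prod_{h=j-s}^{s-1}(k-h)(K-h).$$
\end{enumerate}
\end{prop}
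\pf
Put $U=\ff{v}{t}/(\ff{k}{m}\ff{K}{m})$. Then $U|\theta_0|=M$, and for $m \le n \le s$,
\begin{equation}
\label{Utheta}
U\theta_n=c_n\,\ff{(k-m)}{n-m}\,\ff{(K-m)}{n-m}\,\ff{(v-m-n)}{s-n} \in \mathbb{Z}.
\end{equation}
\begin{enumerate}
\item[{\rm (i)}]
Take $q(z)=\binom{z-1}{m-1}$ in Lemma~\ref{orth}. This gives
$$(-1)^m\theta_0=\sum_{n=m}^s \binom{n-1}{m-1}\theta_n,$$
so $M$ is an integer by (\ref{Utheta}). It is positive because $c_0 \ne 0$. Next, $|c_0| \le \ff{k}{s}$, and $v-m-h \le 2(K-h)$ for $0 \le h<m$. Therefore
$$M \le \ff{(k-m)}{d}\,\ff{(v-2m)}{d}\,\frac{\ff{(v-m)}{m}}{\ff{K}{m}} \le (v/2)^d v^d 2^m=2^{s-2d}v^{2d}.$$

\item[{\rm (ii)}]
Take $q(z)=\binom{z}{m}$. This gives
$$(-1)^m\frac{c_0}{m!\,b}=\sum_{n=m}^s \binom{n}{m}\theta_n.$$
By (\ref{Utheta}), the number $U|c_0|/(m!\,b)=M\ff{v}{m}/(m!\,b)$ is an integer. Multiplying it by the integer $\lam_{a,t-a}$ and using (\ref{lambda}), we find that $M\ff{k}{a}\ff{K}{t-a}/(m!\,\ff{(v-m)}{s})$ is an integer.

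\item[{\rm (iii)}]
Take
$$q(z)=\binom{z}{j-s}\binom{z-j+m-1}{t-1-j}.$$
This polynomial is integer-valued and has degree $m-1$. It vanishes at the integers $n$ with $0 \le n<j-s$ or $j-m<n<s$, and $q(s)=\binom{s}{j-s}$. Hence
$$\binom{s}{j-s}\theta_s=-\sum_{n=j-s}^{j-m} q(n)\theta_n.$$
Multiply both sides by $\ff{v}{j}/(\ff{k}{j-s}\ff{K}{j-s})$. Each term on the right becomes an integer, since $n \ge j-s$ and $n+m \le j$. As $c_s=1$, the left side becomes the product in (iii) divided by $\ff{(v-j)}{t-j}$. \qed
\end{enumerate}

For a tight design we have $d=0$ and $M=1$, and then (ii) and (iii) reduce to conditions of the kind used in \cite{X}. For the extremal $5$-$(24,8,1)$ design, the $\delta_i$ are $4,6,8$ and $M=132$.

\begin{cor}
\label{residue}
Let $s \le j<t$.
\begin{enumerate}
\item[{\rm (i)}] Suppose a prime $p>s$ divides $v-j$. Then the least nonnegative residues $i,l$ of $k,K$ modulo $p$ satisfy $i+l=j$ and $i,l \le s$.
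\item[{\rm (ii)}] The number $v-j$ is not prime.
\end{enumerate}
\end{cor}
\pf
By Proposition~\ref{div} (iii), one of $i,l$ equals some $h$ with $j-s \le h \le s-1$. The other is congruent to $j-h$, which lies between $1$ and $s$, and so it equals $j-h$. This proves (i). If $v-j=p$ were prime, then $p>v-t>k>s$, and $i=k>s$ would contradict (i).
\qed

\subsection{Common factors}

Define
$$G=\operatorname{lcm}\big\{\gcd(k-i,K-l) : 0 \le i,l \le s,~ i+l \ge m\big\}.$$
We now show that $M$ and $G$ together account for nearly all of $\ff{(v-m)}{s}$.

\begin{prop}
\label{lower}
Let $p$ be a prime.
\begin{enumerate}
\item[{\rm (i)}] If $p>s$, then $\nu_p(\ff{(v-m)}{s}) \le \nu_p(MG)$.
\item[{\rm (ii)}] In any case, $\nu_p(\ff{(v-m)}{s}) \le \nu_p(MG)+6\nu_p(t!)$.
\end{enumerate}
\end{prop}
\pf
Write $\nu=\nu_p$. The factors of $\ff{(v-m)}{s}$ are the numbers $v-j$ with $m \le j<t$. Choose $j$ in this range to maximize $w=\nu(v-j)$. By Proposition~\ref{div} (ii),
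\begin{equation}
\label{w}
w \le \nu(M)+\nu(\ff{k}{a})+\nu(\ff{K}{t-a}) \qquad (0 \le a \le t).
\end{equation}
\begin{enumerate}
\item[{\rm (i)}]
Since $p>s$, we have $\nu(\ff{(v-m)}{s})=w$, and we may assume $w>0$. Let $i,l$ be the least nonnegative residues of $k,K$ modulo $p$. Note that $j+p>t$.

Suppose first that $i+l \ne j$. Then $j<s$ by Corollary~\ref{residue} (i), and so $i+l=j+p>t$. For $a=\min\{i,t\}$, both $\ff{k}{a}$ and $\ff{K}{t-a}$ are prime to $p$. Thus (\ref{w}) gives $w \le \nu(M)$.

Now suppose $i+l=j$. Then $i,l \le s$; this is clear for $j<s$ and is Corollary~\ref{residue} (i) otherwise. The product $\ff{k}{i}$ is prime to $p$. Since $l<t-i<l+p$, the only factor of $\ff{K}{t-i}$ divisible by $p$ is $K-l$. So (\ref{w}) with $a=i$ gives $w \le \nu(M)+\nu(K-l)$. In the same way, $a=t-l$ gives $w \le \nu(M)+\nu(k-i)$. Hence $w \le \nu(M)+\nu(G)$.

\item[{\rm (ii)}]
Put $\tau=\nu(t!)$. Let $N \ge t$ be an integer, and let $H$ be a nonempty set of consecutive integers in $[0,t)$. If $h_0 \in H$ maximizes $\nu(N-h_0)$, then $\nu(N-h) \le \nu(h-h_0)$ for all other $h \in H$. The product of these differences $h-h_0$ divides $t!$, and so
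\begin{equation}
\label{erdos}
\sum_{h \in H \setminus \{h_0\}} \nu(N-h) \le \tau.
\end{equation}
In particular, at most one integer $h \in [0,t)$ has $\nu(N-h)>\tau$.

By (\ref{erdos}), $\nu(\ff{(v-m)}{s}) \le w+\tau$. We may therefore assume $w>\nu(M)+5\tau$. Choose $i \in [0,t)$ to maximize $\nu(k-i)$, and then $l \in [0,t-i)$ to maximize $\nu(K-l)$. Note $\nu(\ff{k}{i}) \le \tau$ by (\ref{erdos}). Taking $a=t$ and $a=i$ in (\ref{w}), we obtain
$$w \le \nu(M)+\tau+\nu(k-i) \quad \text{and} \quad w \le \nu(M)+2\tau+\nu(K-l).$$
Set $\gamma=w-\nu(M)-2\tau$, so that $\gamma>\tau$. Then $p^\gamma$ divides $k-i$, $K-l$ and $v-j$, and hence it divides $i+l-j$. As $|i+l-j|<t$, this forces $i+l=j$.

We claim that $i,l \le s$. This is clear if $j<s$. If $j \ge s$, then Proposition~\ref{div} (iii) and (\ref{erdos}) give
$$w \le 3\tau+\max_{j-s \le h<s}\nu(k-h)+\max_{j-s \le h<s}\nu(K-h).$$
Since $w>5\tau$, one of these maxima exceeds $\tau$, and it can only be attained at $h=i$ or $h=l$, respectively. So one of $i,l$ lies in $[j-s,s-1]$, and the claim follows from $i+l=j$.

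Thus $\nu(G) \ge \gamma$, and $\nu(\ff{(v-m)}{s}) \le w+\tau \le \nu(MG)+3\tau$. \qed
\end{enumerate}

\subsection{Bounding $G$}

A common factor of $k-i$ and $K-l$ also divides $v-i-l$. So each pair $(i,l)$ lies on three lines of a triangular grid, and a weighted covering of the grid by lines yields a bound on $G$. Such fractional coverings are known; compare \cite{BCH}. Let $G_1$ be the largest divisor of $G$ whose prime factors all exceed $s$.

\begin{prop}
\label{upper}
Suppose $d \le s/2$, and put $u=s+d$. Then
$$G \le v^{2u/3+1} \qquad \text{and} \qquad G_1 \le (4.24\,v/s)^{2u/3+1}.$$
\end{prop}
\pf
Let $r=\lceil 2u/3 \rceil$, so that $2s/3 \le r \le s$, and define
$$Q=\prod_{h=1}^r \ff{(k-s+h-1)}{h}\;\ff{(K-s+h-1)}{h}\;\ff{(v-m)}{h}.$$
Given a prime $p$, choose a pair $(i,l)$ in the definition of $G$ for which $p^{\nu_p(G)}$ divides both $k-i$ and $K-l$. The integers
$$i'=s-i, \qquad l'=s-l, \qquad j'=i+l-m$$
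are nonnegative and have sum $u$. Moreover, $p^{\nu_p(G)}$ divides each of $k-s+i'$, $K-s+l'$ and $v-m-j'$. These occur in the first, second and third falling factorials of $Q$ for at least $r-i'$, $r-l'$ and $r-j'$ values of $h$, respectively. It follows that $G^{3r-u}$ divides $Q$. Also,
$$Q \le (kKv)^{r(r+1)/2} \le (v^3/4)^{r(r+1)/2}.$$
Hence $G \le v^E$, where $E=3r(r+1)/(2(3r-u))$. Writing $3r=2u+\sigma$ with $\sigma \in \{0,1,2\}$, we have
$$\frac{2u}{3}+1-E=\frac{\sigma(3-\sigma)}{6(u+\sigma)} \ge 0,$$
and the first bound follows.

For the second, note that $\prod_{h=1}^r h!^3$ divides $Q$ and is prime to $G_1$. So $G_1^{3r-u}$ divides the quotient. We use the inequality
$$\prod_{h=1}^r h! \ge (re^{-3/2})^{r(r+1)/2}.$$
It holds by induction: on passing from $r-1$ to $r$, the logarithm of the right side increases by
$$r\log r+\binom{r}{2}\log\frac{r}{r-1}-\frac{3r}{2} \le r \log r-r \le \log r!.$$
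Therefore $G_1 \le (4^{-1/3}e^{3/2}v/r)^E$. It remains to use $r \ge 2s/3$ and $\frac32 \cdot 4^{-1/3}e^{3/2}<4.24$.
\qed

\section{The case $8t>15s+3$}

\subsection{Estimates for large $v$}

Roughly, $\ff{(v-m)}{s}$ has size $v^s$, while $MG$ has size at most $v^{2d+2(s+d)/3}$. For large $v$, these estimates conflict with Proposition~\ref{lower} as soon as $d$ is a little below $s/8$.

\begin{thm}
\label{finite}
Every nontrivial $t$-design of degree $s$ with $8t>15s+3$ satisfies
$$v^{8t-15s-3} \le s^{42s}.$$
In particular, there are only finitely many such designs for each $s$.
\end{thm}
\pf
We have $s-8d=8t-15s \ge 4$, so $s \ge 4$ and $d<s/8$. Since $v>2t$, each factor of $\ff{(v-m)}{s}$ exceeds $v/2$. Propositions \ref{lower} (ii), \ref{div} (i) and \ref{upper} now give
$$(v/2)^s \le t!^6 MG \le t!^6\,2^s\,v^{2d+2(s+d)/3+1}.$$
By the inequality of arithmetic and geometric means, $t! \le 2s\,(2s-1)! \le 2s^{2s}$. Thus
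$$v^{(s-8d-3)/3} \le 4^s \cdot 64\,s^{12s} \le s^{14s},$$
and we finish by cubing.
\qed

For $t=2s$, this recovers Bannai's finiteness theorem \cite{B}, with $s=4$ included.

\subsection{Excluding small $v$}

When $t/s$ stays above a fixed constant greater than $15/8$, Theorem~\ref{finite} bounds $v$ by a power of $s$. To exclude that range we use the following result of Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen. It is part (ii) of the equidistribution estimate in Section 1.3 of \cite{MRSTT}, with their parameters set to $j=1$, $\varepsilon=1/6$ and $A=2$.

\begin{thm}
{\rm (\cite{MRSTT})}
\label{equid}
Let $W:\mathbb{R}^2 \to \mathbb{C}$ be smooth and $\mathbb{Z}^2$-periodic. Let $P \ge 2$, let $I \subseteq [P,2P]$ be an interval, and let $|N_1|,|N_2| \le \exp((\log P)^{4/3})$. Then, with $p$ running over primes,
$$\sum_{p \in I} W\left(\frac{N_1}{p},\frac{N_2}{p}\right)=\int_I W\left(\frac{N_1}{x},\frac{N_2}{x}\right)\frac{dx}{\log x}+O_W\left(\frac{P}{\log^2 P}\right).$$
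\end{thm}

The next proposition only requires $t/s$ to stay above $1$.

\begin{prop}
\label{small}
Fix $0<\epsilon \le 1$. If $s$ is sufficiently large in terms of $\epsilon$, then every nontrivial $t$-design of degree $s$ with $t \ge (1+\epsilon)s$ satisfies
$$\log v>(\log s)^{4/3}.$$
\end{prop}
\pf
Suppose instead that $\log v \le (\log s)^{4/3}$, and put $\eta=\epsilon/3$. For a constant $A \ge 6$, fix a smooth nonnegative function $f$ of period $1$ and mean $1$ which vanishes outside $[1/A,(1+\eta)/A]+\mathbb{Z}$. Let $P=As$ and $I=[P,(1+\eta)P]$, and define
$$S_0=\sum_{p \in I} f(v/p), \qquad S_1=\sum_{p \in I} f(v/p)\cos(2\pi k/p), \qquad T=\int_I \frac{dx}{\log x}.$$

If a prime $p \in I$ has $f(v/p) \ne 0$, then the least nonnegative residue of $v$ modulo $p$ lies in $[s,(1+\eta)^2s] \subseteq [s,t)$. So Corollary~\ref{residue} (i) shows that
\begin{equation}
\label{constraint}
p \in I \text{ and } f(v/p) \ne 0 \quad \Longrightarrow \quad (k \bmod p) \le s \le p/A.
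\end{equation}

To estimate $S_0$ and $S_1$, apply Theorem~\ref{equid} and expand $f$ in its absolutely convergent Fourier series. For real $N \ne 0$, integration by parts gives
$$\int_I e^{2\pi i N/x}\frac{dx}{\log x}=O\left(\frac{P^2}{|N|\log P}\right),$$
since $x^2/\log x$ is monotone on $I$. In $S_0$, the constant term of $f$ contributes $T$, and the other terms have $N=av$ with $a$ a nonzero integer. In $S_1$, every term has $N=av \pm k$ with $a \in \mathbb{Z}$, and then $|N| \ge k$ because $k \le v/2$. As $T \ge \eta P/\log(2P)$, there is a constant $C_A>0$, depending only on $A$ and $\epsilon$, such that
\begin{equation}
\label{sums}
|S_0-T| \le \left(C_A\frac{s}{v}+o(1)\right)T \quad \text{and} \quad |S_1| \le \left(C_A\frac{s}{k}+o(1)\right)T.
\end{equation}
Here $o(1) \to 0$ as $s \to \infty$, uniformly in $v$ and $k$.

First take $A=6$. By (\ref{constraint}), $\cos(2\pi k/p) \ge 1/2$ in every nonzero term of $S_0$, and so $S_1 \ge S_0/2$. For large $s$, this contradicts (\ref{sums}) unless $k<8C_6s$.

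Next take $A=\max\{6,8C_6\}$. Every prime $p \in I$ now exceeds $k$, so $(k \bmod p)=k>s$, and (\ref{constraint}) gives $S_0=0$. For large $s$, it follows from (\ref{sums}) that $v \le 2C_As$.

The interval $(v-t,v-s]$ therefore has length at least $\epsilon s \ge \epsilon v/(2C_A)$. By the prime number theorem it contains a prime once $s$ is large, contrary to Corollary~\ref{residue} (ii).
\qed

Combining the two ranges of $v$ gives our main result.

\begin{thm}
\label{main}
For all sufficiently large $s$, every nontrivial $t$-design of degree $s$ satisfies
$$t \le \frac{15}{8}s+\frac{6s}{(\log s)^{1/3}}.$$
\end{thm}
\pf
We may assume $8t>15s+3$. Theorem~\ref{finite} and Proposition~\ref{small}, with $\epsilon=1/2$, give
$$(8t-15s-3)(\log s)^{4/3} \le 42 s\log s.$$
Hence $t \le \frac{15}{8}s+\frac38+\frac{21}{4}s(\log s)^{-1/3}$, which suffices for large $s$.
\qed

\begin{cor}
\label{fixed-d}
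Fix an integer $d \ge 0$. Over all $s \ge 8d+4$ together, there are only finitely many nontrivial $(2s-d)$-designs of degree $s$.
\end{cor}
\pf
Theorem~\ref{main} bounds $s$, and then Theorem~\ref{finite} bounds $v$.
\qed

\section{The case $t \ge 2s-2$}

In the range where the blocks form an association scheme, the threshold for $s$ can be made explicit. Prime gaps are enough for the lower bound on $v$, provided that the small primes are handled more carefully in the upper bound. We quote three known estimates.

\begin{prop}
\label{primes}~
\begin{enumerate}
\item[{\rm (i)}] {\rm (\cite{Brent})} If $p<p'$ are consecutive primes and $p \le 2 \cdot 10^{10}$, then $p'-p \le 382$.
\item[{\rm (ii)}] {\rm (\cite{RS})} If $x>10{,}726{,}905{,}041$, then there is a prime $p$ with
$$x-\frac{x}{28{,}314{,}000}<p \le x.$$
\item[{\rm (iii)}] {\rm (\cite[Corollary 5.2]{Dusart})} For $x>1$, the number $\pi(x)$ of primes up to $x$ satisfies
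$$\pi(x) \le \frac{x}{\log x}\left(1+\frac{1.2762}{\log x}\right).$$
\end{enumerate}
\end{prop}

\begin{thm}
\label{explicit}
For each $s \ge 400$, there are no nontrivial $t$-designs of degree $s$ with $t \ge 2s-2$.
\end{thm}
\pf
Such a design is in particular a $(2s-2)$-design, so we may take $t=2s-2$. Then $d=2$ and $m=s-2 \ge 398$. Put $X=\log(v/s)$.

By Corollary~\ref{residue} (ii), the interval $(v-t,v-s]$ of length $m$ contains no prime. Proposition~\ref{primes} (i) forces $v-s>2 \cdot 10^{10}$, and then (ii) gives
$$v>28{,}314{,}000\,m>2.8 \cdot 10^7 s.$$
Therefore $X>17.1$, and also $\log(v-t)>\log v-10^{-6}$.

For the upper bound, write $\ff{(v-m)}{s}=s!\binom{v-m}{s}$. As in Erd\H{o}s's proof of the Sylvester--Schur theorem \cite{Erdos}, every prime power dividing the binomial coefficient is at most $v$. So the primes $p \le s$ contribute at most $v^{\pi(s)}$ to it. By Proposition~\ref{lower} (i), the larger primes contribute at most $MG_1$. Using Propositions \ref{div} (i) and \ref{upper}, we get
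$$(v-t)^s \le s!\,v^{\pi(s)} \cdot 2^{s-4}v^4 \cdot (4.24\,v/s)^{(2s+7)/3}.$$
Take logarithms, substitute $\log v=X+\log s$, and use
$$\log s! \le s\log s-s+1+\tfrac12\log s \qquad \text{and} \qquad \log 4.24<1.445.$$
After dividing by $s$, we obtain
\begin{equation}
\label{X}
\frac{X}{3} \le 0.657+\frac{\pi(s)}{s}(X+\log s)+\frac{19X}{3s}+\frac{4.5\log s+1.6}{s}.
\end{equation}
For $s \ge 400$, Proposition~\ref{primes} (iii) gives $\pi(s)/s \le 1.214/\log s<0.203$. Also, $19/(3s)<0.016$, and the last term of (\ref{X}) is less than $0.072$. Thus
$$\left(\tfrac13-0.219\right)X \le 0.657+1.214+0.072=1.943.$$
This gives $X<17$, a contradiction.
\qed

Our argument does not reprove Theorem~\ref{xiang} for $s<400$, and it does not classify the extremal designs of small degree. Together with that theorem, it shows that a nontrivial $t$-design of degree $s \ge 3$ with $t \ge 2s-2$ must have
\begin{itemize}
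\item
$t=2s-1$ and $s \le 11$, or $t=2s-2$ and $s \le 19$; or
\item
$t \in \{2s-2,2s-1\}$, $s<400$ and $v \le s^{42s}$, which leaves finitely many designs.
\end{itemize}
It remains open whether the constant $15/8$ in Theorem~\ref{main} can be replaced by $1$. Proposition~\ref{small} shows that it can when $\log v \le (\log s)^{4/3}$.

\end{document}
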